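\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{question}[definition]{Question}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{result}[definition]{Result}
\newcommand{\OM}{\Omega}
\newcommand{\bdy}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Hol}{Hol}

\begin{document}
\title[Horospheres and the Denjoy-Wolff property]{Almost-geodesic horospheres and the Denjoy-Wolff property of arbitrary planar domains}
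\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Kobayashi distance, Carath\'eodory metric, Busemann horosphere, horofunction, Denjoy-Wolff property, H-limit.}
\subjclass[2020]{Primary: 30D05, 30F45, 30D40; Secondary: 32F45, 53C23.}

\begin{abstract}
Rawat and Sarkar, extending work of Benini and Bracci, characterized the Denjoy-Wolff property by Busemann horospheres for planar domains that satisfy an attached-disc condition, Condition~(M$\star$). In this article, we treat arbitrary hyperbolic planar domains. If the horospheres of each almost-geodesic ray accumulate at only one boundary point, then the domain has the Denjoy-Wolff property, even for nonexpansive maps. The reason is that every horofunction of a planar domain is the minimum of two Busemann functions.

Conversely, the Denjoy-Wolff property forces the one-point condition for every ray along which the Carath\'eodory and Kobayashi metrics agree up to a relative error $O(e^{-4t})$. This yields the characterization on a class strictly larger than that of Rawat and Sarkar. We show that no slower rate suffices, and that the removal of a single point can create the Denjoy-Wolff property.
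\end{abstract}
\maketitle

\section{Introduction and statement of results}

In this article, we study the iterates of self-maps of hyperbolic planar domains, with no restriction on the connectivity or on the boundary. By the theorem of Denjoy and Wolff, the iterates of a fixed-point-free holomorphic self-map of the unit disc converge to a boundary point. Versions of this theorem hold for domains bounded by finitely many analytic curves \cite{He} and for visibility domains \cite{BM,BZ}. Benini and Bracci \cite{BB} determined the simply connected domains in which it holds: the closure of each Busemann horosphere must contain exactly one boundary point. Rawat and Sarkar \cite{RS} carried this criterion over to finitely connected domains and to a class of infinitely connected ones. To our knowledge, theirs is the most general result of this kind.

We first give the definitions needed to state it. The notations are collected in Section~\ref{S:not}.

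\begin{definition}
A hyperbolic domain $\OM\subset\C$ has the \emph{Denjoy-Wolff property} if, for each $f\in\Hol(\OM,\OM)$, either all orbits are relatively compact in $\OM$, or the iterates $f^n$ converge locally uniformly to a point of $\bdy_\infty\OM$. It has the \emph{metric Denjoy-Wolff property} if the same holds for each map $f:\OM\to\OM$ that is nonexpansive, i.e., $1$-Lipschitz, for $K_\OM$.
\end{definition}

Holomorphic maps are nonexpansive, so the second property implies the first.

\begin{definition}
A curve $\gamma:[0,\infty)\to\OM$ is an \emph{almost-geodesic ray} if there is $\kappa\geq0$ such that
\[
t-s-\kappa\leq K_\OM(\gamma(s),\gamma(t))\leq t-s\qquad(0\leq s\leq t).
\]
Its \emph{Busemann function}, its \emph{horospheres} and its \emph{trace} are
\begin{gather*}
b_\gamma(z):=\lim_{t\to\infty}[K_\OM(z,\gamma(t))-t],\qquad
H_\OM(\gamma,R):=\{z\in\OM:b_\gamma(z)<\tfrac12\log R\},\\
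T(\gamma):=\overline{H_\OM(\gamma,R)}^{\,\infty}\cap\bdy_\infty\OM .
\end{gather*}
\end{definition}

These rays are $(1,\kappa)$-almost-geodesics in the sense of Bharali and Zimmer \cite{BZ}, and $\kappa=0$ gives the geodesic rays. The trace is a continuum that does not depend on $R>0$; see Lemma~\ref{L:trace}.

\begin{definition}[{Paraphrasing \cite[Definition~1.21]{RS}}]
The domain $\OM$ satisfies \emph{Condition~(M$\star$)} at $x\in\bdy\OM$ if each sequence in $\OM$ converging to $x$ has a subsequence of the form $\varphi(w_n)$, where $w_n\to1$ and $\varphi:\D\to\OM$ is an injective holomorphic map such that $\varphi(w)$ leaves every compact subset of $\OM$ as $|w|\to1$ within some neighbourhood of $1$.
\end{definition}

\begin{result}[{Paraphrasing \cite[Theorems~1.22 and~1.26]{RS}}]\label{R:RS}
Suppose a hyperbolic domain $\OM\subset\C$ satisfies Condition~(M$\star$) outside a totally disconnected subset of $\bdy\OM$. Then $\OM$ has the Denjoy-Wolff property if and only if $T(\gamma)$ is a singleton for every geodesic ray $\gamma$.
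\end{result}

The requirement in \cite{RS} is that $T(\gamma)\cap\C$ have at most one point. This is the same, since $T(\gamma)$ is connected. Both implications are proved there by localizing $K_\OM$ to an attached disc. Such discs are not available where small holes accumulate on a boundary continuum, which leads to the following question.

\begin{question}
What remains true of each implication in Result~\ref{R:RS} for an arbitrary hyperbolic planar domain?
\end{question}

\subsection{Sufficiency of the horosphere condition}
Once almost-geodesic rays are admitted, sufficiency needs no hypothesis on the domain.

\begin{theorem}\label{T:suff}
Let $\OM\subset\C$ be any hyperbolic domain. If $T(\gamma)$ is a singleton for every almost-geodesic ray $\gamma$, then $\OM$ has the metric Denjoy-Wolff property.
\end{theorem}

A \emph{horofunction} is a locally uniform limit of functions $K_\OM(\cdot,x_k)-K_\OM(o,x_k)$ with $o\in\OM$ fixed and $K_\OM(o,x_k)\to\infty$. Karlsson \cite{Ka} showed that an unbounded orbit of a nonexpansive map lies in a sublevel set of a horofunction. In a general metric space, however, a horofunction need not come from a ray. We use planarity to overcome this.

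\begin{theorem}\label{T:two}
Let $\chi$ be a horofunction of a hyperbolic domain $\OM\subset\C$. Then there exist almost-geodesic rays $\gamma_1,\gamma_2$ and $\beta_1,\beta_2\in\R$ such that
\[
\chi=\min\{b_{\gamma_1}+\beta_1,\ b_{\gamma_2}+\beta_2\}.
\]
\end{theorem}

Akian, Gaubert and Walsh \cite{AGW} proved, in a much more general setting, a representation as an infimum over a possibly infinite family of Busemann functions. See also \cite{RAS} for such representations in the directed landscape. The point of Theorem~\ref{T:two} is that two functions suffice. Comparing distances through forced crossings of planar geodesics is a familiar device in first-passage percolation \cite{AW}.

\subsection{Necessity and classification}
Let $q_\OM(z)\in[0,1]$ be the ratio of the Carath\'eodory metric to the Kobayashi metric:
\[
q_\OM(z):=\sup_{u\in\Hol(\OM,\D)}\frac{\lambda_\D(u(z))\,|u'(z)|}{\lambda_\OM(z)}.
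\]

\begin{definition}
An almost-geodesic ray $\gamma$ is \emph{tight} if
\[
\liminf_{t\to\infty}\,e^{4t}\bigl(1-q_\OM(\gamma(t))\bigr)<\infty .
\]
We say that $\OM$ satisfies \emph{Condition~(C)} at $x\in\bdy\OM$ if every almost-geodesic ray whose trace contains $x$ is tight.
\end{definition}

The rate $e^{-4t}$ is the critical one in the boundary Schwarz--Pick lemma of Bracci, Kraus and Roth \cite{BKR}.

\begin{theorem}\label{T:nec}
Let $\OM\subset\C$ be any hyperbolic domain with the Denjoy-Wolff property. Then $T(\gamma)$ is a singleton for every tight ray $\gamma$.
\end{theorem}

Recall from \cite{BB} that a map on $\D$ has an \emph{H-limit} at $\xi\in\bdy\D$ if it has a limit at $\xi$ within every horodisc based at $\xi$. We now state the classification.

\begin{theorem}\label{T:class}
Suppose a hyperbolic domain $\OM\subset\C$ satisfies Condition~(C) outside a totally disconnected set $S\subset\bdy\OM$. The following are equivalent:
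\begin{enumerate}
\item $\OM$ has the Denjoy-Wolff property;
\item $\OM$ has the metric Denjoy-Wolff property;
\item $T(\gamma)$ is a singleton for every almost-geodesic ray $\gamma$;
\item $T(\gamma)$ is a singleton for every geodesic ray $\gamma$;
\item for some $z_0\in\OM$, $T(\gamma)$ is a singleton for every geodesic ray from $z_0$;
\item the universal covering $\D\to\OM$ has an H-limit at the endpoint of each lift of each tight ray.
\end{enumerate}
\end{theorem}

Condition~(M$\star$) at a point implies Condition~(C) there (Proposition~\ref{P:M}). Hence Theorem~\ref{T:class} contains Result~\ref{R:RS}, and its proof does not use that result. Example~\ref{E:comb} satisfies Condition~(C) everywhere, while Condition~(M$\star$) fails along a segment.

\subsection{Sharpness}
The rate in the definition of tightness cannot be relaxed in Theorem~\ref{T:nec} or in Theorem~\ref{T:class}. In particular, Result~\ref{R:RS} is false for general planar domains.

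\begin{theorem}\label{T:sharp}
Let $\omega:[0,\infty)\to[1,\infty)$ be nondecreasing and unbounded. There exists a bounded domain $\OM$ with the Denjoy-Wolff property such that
\begin{itemize}
\item[(i)] $1-q_\OM(\gamma(t))=O(\omega(t)e^{-4t})$ for every almost-geodesic ray $\gamma$ whose trace is not an isolated boundary point, and
\item[(ii)] the trace of some geodesic ray is not a singleton.
\end{itemize}
\end{theorem}

\begin{theorem}\label{T:point}
There exist a bounded domain $\OM$ and $p\in\OM$ such that $\OM\setminus\{p\}$ has the Denjoy-Wolff property and $\OM$ does not.
\end{theorem}

Outside a disc about $p$, the distances $K_\OM$ and $K_{\OM\setminus\{p\}}$ differ by a bounded amount \cite[Theorem~1.8]{RS}. So the Denjoy-Wolff property of a general domain cannot be read off from its Kobayashi distance, known up to an additive error near the non-isolated boundary points.

\begin{remark}
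For domains outside the class in Theorem~\ref{T:class}, we obtain a sufficient condition and a necessary condition, but not a single equivalent one. We also do not know whether geodesic rays alone suffice in Theorem~\ref{T:suff}.
\end{remark}

Theorem~\ref{T:two} is proved in Section~\ref{S:horo}, and Section~\ref{S:aux} deals with tight rays. Theorems~\ref{T:suff}, \ref{T:nec} and~\ref{T:class} are proved in Section~\ref{S:DW}, and Theorems~\ref{T:sharp} and~\ref{T:point} in Section~\ref{S:ex}.

\subsection{Notations}\label{S:not}
\begin{itemize}
\item $\D$ is the unit disc, $\HH$ is the upper half-plane, and $B(x,r)$ is an open Euclidean disc.
\item $\overline{A}^{\,\infty}$ and $\bdy_\infty A$ are the closure and the boundary of $A$ in $\C_\infty:=\C\cup\{\infty\}$.
\item $\lambda_\OM$ is the density of the Kobayashi (Poincar\'e) metric, normalized by $\lambda_\HH(z)=1/(2\im z)$. Its distance is $K_\OM$ and its open balls are $B_\OM(z,r)$. The space $(\OM,K_\OM)$ is proper and geodesic.
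\item In Section~\ref{S:horo}, $[z,w]$ is a length-minimizing segment from $z$ to $w$.
\item $C$ and $c$ are positive constants that may change from line to line.
\end{itemize}

\section{Busemann horospheres and horofunctions}\label{S:horo}

\subsection{The trace of a ray}
We shall use two elementary facts repeatedly. First, if $\gamma$ is $1$-Lipschitz for $K_\OM$, then $t-K_\OM(\gamma(0),\gamma(t))$ is nondecreasing. So $\gamma$ is an almost-geodesic ray as soon as this function is bounded along one sequence $t_n\to\infty$. The second fact is the following standard lemma.

\begin{lemma}\label{L:dist}
If $z_n\to x\in\bdy_\infty\OM$ and $K_\OM(z_n,w_n)$ is bounded, then $w_n\to x$.
\end{lemma}
\begin{proof}
Take universal coverings $\pi_n:\D\to\OM$ with $\pi_n(0)=z_n$. They form a normal family and omit $x$. By Hurwitz's theorem, they converge locally uniformly to $x$.
\end{proof}

\begin{lemma}\label{L:trace}
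The trace of an almost-geodesic ray $\gamma$ is independent of $R$. It equals $\bigcap_{R>0}\overline{H_\OM(\gamma,R)}^{\,\infty}$, and it is nonempty, compact and connected.
\end{lemma}
\begin{proof}
The function $K_\OM(z,\gamma(t))-t$ is nonincreasing in $t$ and bounded below. So $b_\gamma$ is finite and $1$-Lipschitz, and
\begin{equation}\label{e:balls}
\{b_\gamma<r\}=\bigcup_{t\geq0}B_\OM(\gamma(t),t+r)
\end{equation}
is an increasing union of balls. In particular, it is connected. If $r'<r$, each of its points is within distance $r-r'$ of $\{b_\gamma<r'\}$. Lemma~\ref{L:dist} now gives the independence of $R$. The intersection of all the closures contains no point of $\OM$, so it is $T(\gamma)$. It is a nested intersection of continua.
\end{proof}

Thus $T(\gamma)=\{x\}$ exactly when $H_\OM(\gamma,R)$ shrinks to $x$ as $R\to0$.

A lift $\wt\gamma$ of $\gamma$ to the universal cover is again an almost-geodesic ray. By the stability of quasi-geodesics \cite[III.H]{BH}, it lies at finite Hausdorff distance from a geodesic ray, so it has an endpoint on the ideal boundary. We call a universal covering $\pi:\HH\to\OM$ \emph{adapted} to $\gamma$ if some lift $\wt\gamma$ starts at $i$ and ends at $\infty$. Since $K_\HH(i,\wt\gamma(t))=t+O(1)$, we then have
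\begin{equation}\label{e:morse}
\sup_{t\geq0}K_\HH(\wt\gamma(t),ie^{2t})<\infty .
\end{equation}

\begin{lemma}\label{L:cover}
Let $\pi$ be adapted to $\gamma$. Then $T(\gamma)$ is a singleton if and only if $\pi(\zeta)$ has a limit as $\im\zeta\to+\infty$. Suppose in addition that, for each $c>0$, $\pi(\zeta)$ leaves every compact subset of $\OM$ as $\zeta\to\infty$ with $\im\zeta>c$. Then this is also equivalent to $\pi$ having an H-limit at $\infty$.
\end{lemma}
\begin{proof}
The map $\pi$ takes balls onto balls, and $\bigcup_tB_\HH(ie^{2t},t+r)=\{\im\zeta>e^{-2r}\}$. By \eqref{e:balls} and \eqref{e:morse}, there is $C$ such that, for all $R>0$,
\[
\pi(\{\im\zeta>C/R\})\subset H_\OM(\gamma,R)\subset\pi(\{\im\zeta>1/(CR)\}).
\]
Both assertions now follow from Lemma~\ref{L:trace}.
\end{proof}

\subsection{Horofunctions of planar domains}
Write $K:=K_\OM$, and fix a horofunction $\chi=\lim\chi_k$, where $\chi_k=K(\cdot,x_k)-K(o,x_k)$. Set
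\[
\Delta(x,y):=K(x,y)+\chi(y)-\chi(x).
\]
Then $\Delta\geq0$ and $\Delta(x,z)\leq\Delta(x,y)+\Delta(y,z)$. Moreover, for each $x\in\OM$ and $L>0$,
\begin{equation}\label{e:push}
\text{there is $y\in\OM$ with $\Delta(x,y)=0$ and $\chi(y)=\chi(x)-L$.}
\end{equation}
Indeed, take a subsequential limit of the points of $[x,x_k]$ at distance $L$ from $x$. Planarity enters through the next lemma.

\begin{lemma}\label{L:three}
Given $p_1,p_2,p_3\in\OM$ and $\epsilon>0$, there exist $i\neq j$ and $y\in\OM$ with $\Delta(p_i,y)<\epsilon$ and $\Delta(p_j,y)<\epsilon$.
\end{lemma}
\begin{proof}
Put $\delta=\epsilon/4$. Choose successively three terms of $(x_k)$, relabelled $x_1,x_2,x_3$, and segments $[p_i,x_m]$, so that $|\chi_m-\chi|<\delta$ at $p_1,p_2,p_3$ and on all the segments $[p_i,x_l]$ with $l<m$.

\smallskip
\noindent{\bf Claim.} There exist $i\neq j$ and $l<m$ such that $[p_i,x_l]$ meets $[p_j,x_m]$.

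\smallskip
\noindent{\itshape Proof of Claim.} Suppose not. Then $[p_i,x_l]$ contains no $p_j$ with $j\neq i$ and no $x_m$ with $m\neq l$. In particular, the six points are distinct. Minimizing geodesics have no corners. So if two minimizing segments share exactly one endpoint and meet again, one contains the other, which we have just excluded. The nine segments therefore embed the complete bipartite graph $K_{3,3}$ in the plane. This is impossible.\hfill$\blacktriangleleft$

\smallskip
Let $y$ be a point of intersection. Since $K(p_j,y)=\chi_m(p_j)-\chi_m(y)$, we have $\Delta(p_j,y)<2\delta$. Also
\begin{align*}
K(p_i,y)=\chi_l(p_i)-\chi_l(y)&\leq\chi_l(p_i)-\chi_l(p_j)+K(p_j,y)\\
&<\chi(p_i)-\chi(p_j)+K(p_j,y)+2\delta .
\end{align*}
Hence $\Delta(p_i,y)<\Delta(p_j,y)+2\delta<\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:two}]
On $\OM\times(0,\infty)$, write $(x,r)\preceq(y,s)$ if $\Delta(x,y)+s\leq r$. This relation is reflexive and transitive. Call two elements \emph{compatible} if they have a common upper bound. Among any three elements $(p_i,r_i)$, two are compatible: apply Lemma~\ref{L:three} with $\epsilon=\frac12\min r_i$ and use the upper bound $(y,\epsilon)$.

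Choose incompatible elements $a_1,a_2$ if there are any. Otherwise let $a_1=a_2$ be arbitrary. In both cases, every element is compatible with $a_1$ or with $a_2$.

\smallskip
\noindent{\bf Claim.} If $e$ is compatible with $a_1$ and $c\succeq a_1$, then $e$ is compatible with $c$.

\smallskip
\noindent{\itshape Proof of Claim.} We may assume that $a_1$ and $a_2$ are incompatible. Take $e'$ above both $e$ and $a_1$. Neither $e'$ nor $c$ is compatible with $a_2$, because both lie above $a_1$. So $e'$ and $c$ are compatible.\hfill$\blacktriangleleft$

\smallskip
Let $Z\subset\OM$ be countable and dense. Let $e_1,e_2,\dots$ run through $a_1$ and all the elements $(x,1/m)$, with $x\in Z$ and $m\geq1$ an integer, that are compatible with $a_1$. By the Claim and \eqref{e:push}, there is a chain $a_1=c_0\preceq c_1\preceq\cdots$, with $c_n=(y_n,s_n)$, such that $e_n\preceq c_n$ and $\chi(y_n)\leq-n$ for $n\geq1$. Note that $\sum_n\Delta(y_n,y_{n+1})\leq s_0$.

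Let $\gamma_1$ run through the segments $[y_n,y_{n+1}]$ at unit speed. It reaches $y_n$ at time
\[
t_n=\chi(y_0)-\chi(y_n)+\sum_{m<n}\Delta(y_m,y_{m+1})\leq K(y_0,y_n)+s_0 .
\]
Thus $t_n\to\infty$, $\gamma_1$ is an almost-geodesic ray, and $\beta_1:=\lim_n(t_n+\chi(y_n))$ is finite. For every $x\in\OM$,
\[
b_{\gamma_1}(x)+\beta_1=\chi(x)+\lim_{n\to\infty}\Delta(x,y_n).
\]
The right-hand side is at least $\chi(x)$. It is at most $\chi(x)+1/m$ if $x\in Z$ and $(x,1/m)$ is compatible with $a_1$.

Construct $\gamma_2$ and $\beta_2$ from $a_2$ in the same way. The required identity then holds on $Z$, and by continuity on $\OM$.
\end{proof}

\section{Auxiliary results}\label{S:aux}

\subsection{Properties of tight rays}
A tight ray provides an approximate inverse of the covering map which is single-valued on all of $\OM$. It takes the place of the attached disc.

\begin{lemma}\label{L:inv}
Let $\gamma$ be tight and let $\pi$ be adapted to $\gamma$. There exist $u\in\Hol(\OM,\HH)$ and $M>0$ such that
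\begin{equation}\label{e:inv}
|u(\pi(\zeta))-\zeta|\leq\frac{M}{\im\zeta}\qquad(\zeta\in\HH).
\end{equation}
\end{lemma}
\begin{proof}
By tightness and \eqref{e:morse}, there are points $a_n$ on $\wt\gamma$ and a constant $A$ such that, with $y_n:=\im a_n$ and $q_n:=q_\OM(\pi(a_n))$,
\[
y_n\to\infty,\qquad|a_n|\leq Ay_n,\qquad1-q_n\leq A/y_n^2 .
\]
Composing an extremal function with a M\"obius map, we obtain $u_n\in\Hol(\OM,\HH)$ such that $U_n:=u_n\circ\pi$ satisfies $U_n(a_n)=a_n$ and $U_n'(a_n)=q_n$.

In the coordinate $w=m_n(\zeta):=(\zeta-a_n)/(\zeta-\bar a_n)$, the map $U_n$ becomes $wg_n(w)$, where $|g_n|\leq1$ and $g_n(0)=q_n$. The function $1-g_n$ has nonnegative real part and is real at $0$. Hence
\[
|wg_n(w)-w|\leq(1-q_n)\frac{1+|w|}{1-|w|}\leq\frac{4(1-q_n)}{1-|w|^2}.
\]
Using the identities
\[
|m_n(\zeta')-m_n(\zeta)|=\frac{2y_n|\zeta'-\zeta|}{|\zeta-\bar a_n||\zeta'-\bar a_n|},\qquad
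1-|m_n(\zeta)|^2=\frac{4y_n\im\zeta}{|\zeta-\bar a_n|^2},
\]
we get
\[
|U_n(\zeta)-\zeta|\leq\frac{(1-q_n)\,|\zeta-\bar a_n|^3\,|U_n(\zeta)-\bar a_n|}{2y_n^2\im\zeta}.
\]
On a given compact set, $|\zeta-\bar a_n|\leq2Ay_n$ for large $n$. Then
\[
|U_n(\zeta)-\zeta|\leq\frac{4A^4}{y_n\im\zeta}\bigl(2Ay_n+|U_n(\zeta)-\zeta|\bigr).
\]
So $(u_n)$ is locally bounded, and any subsequential limit $u$ satisfies \eqref{e:inv} with $M=8A^5$. In particular $u$ is nonconstant, so it takes values in $\HH$.
\end{proof}

\begin{lemma}\label{L:straight}
Let $\gamma$ be tight and let $\pi$ be adapted to $\gamma$.
\begin{itemize}
\item[(i)] $T(\gamma)$ is a singleton if and only if $\pi$ has an H-limit at $\infty$.
\item[(ii)] From each $z_0\in\OM$ there is a geodesic ray $\eta$ with $T(\eta)=T(\gamma)$.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{e:inv}, $u(\pi(\zeta))\to\infty$ as $\zeta\to\infty$ with $\im\zeta>c>0$. So (i) follows from Lemma~\ref{L:cover}.

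For the same reason, each such half-plane contains only finitely many points of $\pi^{-1}(z_0)$. Let $\zeta_0$ be a point of this fibre with the largest imaginary part, and set $\eta(t):=\pi(\re\zeta_0+ie^{2t}\im\zeta_0)$. Every point of the fibre is at distance at least $t$ from $\re\zeta_0+ie^{2t}\im\zeta_0$. Hence $K_\OM(z_0,\eta(t))=t$, and $\eta$ is a geodesic ray. By \eqref{e:morse}, $K_\OM(\eta(t),\gamma(t))$ is bounded. Therefore $b_\eta-b_\gamma$ is bounded, and the traces agree.
\end{proof}

\subsection{Relation between Condition~(M$\star$) and Condition~(C)}

\begin{proposition}\label{P:M}
Suppose $\OM$ satisfies Condition~(M$\star$) at $x$.
\begin{itemize}
\item[(i)] If $\gamma$ is an almost-geodesic ray with $x\in T(\gamma)$, then $1-q_\OM(\gamma(t))=O(e^{-4t})$. In particular, Condition~(C) holds at $x$. If, near $x$, the domain is one side of a line or a circle, then $T(\gamma)=\{x\}$.
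\item[(ii)] The infimum of the $K_\OM$-lengths of the noncontractible loops through $z$ tends to $\infty$ as $z\to x$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $z_n\to x$. After passing to a subsequence, $z_n=\varphi(w_n)$ as in Condition~(M$\star$). For a small $\delta>0$, put
\[
\Lambda:=\bigcap_{0<r<1}\overline{\varphi(\{\rho e^{i\theta}:r<\rho<1,\ |\theta|<\delta\})}^{\,\infty}.
\]
This is a continuum in $\bdy_\infty\OM$ containing $x$. It is not $\{x\}$, since otherwise $\varphi$ would be constant by the reflection principle. So the component of $\C_\infty\setminus\Lambda$ containing $\OM$ admits a conformal map $u$ onto $\D$.

Fix $o\in\OM$ and a universal covering $\pi:\D\to\OM$ with $\pi(0)=o$. Write $\varphi=\pi\circ\psi$ and $U:=u\circ\pi$. As $|w|\to1$ near $1$, we have $|u(\varphi(w))|\to1$ and $|\psi(w)|\to1$. By reflection, the self-maps $u\circ\varphi$ and $\psi$ of $\D$ extend holomorphically across an arc about $1$, with nonzero derivative at $1$.

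Since $U\circ\psi=u\circ\varphi$, the map $U$ extends conformally to a neighbourhood $N$ of $\xi:=\psi(1)$ and takes $N\cap\bdy\D$ into $\bdy\D$. In particular, $\pi$ is injective on $N\cap\D$. The points $\zeta_n:=\psi(w_n)$ tend to $\xi$. So a loop of bounded length through $z_n$ lifts, for large $n$, to a closed curve in $N\cap\D$. This proves (ii).

In half-plane coordinates at $\xi$ and $U(\xi)$, the map $U$ is real on $\R$, with positive derivative. Hence $|U'(s+iy)|=U'(s)+O(y^2)$ and $\im U(s+iy)=yU'(s)+O(y^3)$. After shrinking $N$, it follows that for $\zeta\in N\cap\D$,
\begin{equation}\label{e:q}
1-q_\OM(\pi(\zeta))\leq1-\frac{\lambda_\D(U(\zeta))|U'(\zeta)|}{\lambda_\D(\zeta)}\leq C(1-|\zeta|)^2\leq Ce^{-4K_\OM(o,\pi(\zeta))}.
\end{equation}

For (i), take $o=\gamma(0)$ and, by Lemma~\ref{L:trace}, choose $z_n\to x$ with $b_\gamma(z_n)<-n$. Let $z$ be any point with $b_\gamma(z)<-n$. By \eqref{e:balls}, $z$ and $z_n$ lie in one ball $B_\OM(\gamma(t),t-n)$. This ball is at distance at least $n-\kappa$ from $o$. Join $z_n$ to $z$ by two segments through its centre, and lift this path starting at $\zeta_n$. We obtain two geodesic segments of $\D$ at distance at least $n-\kappa$ from $0$. Their Euclidean diameters tend to $0$ as $n\to\infty$, uniformly in $z$. Therefore
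\begin{equation}\label{e:shrink}
\{b_\gamma<-n\}\subset\pi(B(\xi,\epsilon_n)\cap\D),\qquad\epsilon_n\to0 .
\end{equation}
Since $b_\gamma(\gamma(t))\leq-t$, the estimate \eqref{e:q} applies to $\gamma(t)$ for all large $t$.

Finally, suppose that near $x$ the domain is one side of a line or a circle. Then we may take for $\varphi$ a conformal map onto $\OM\cap B(x,\epsilon)$ with $\varphi(1)=x$. Now $\pi=\varphi\circ\psi^{-1}$ tends to $x$ at $\xi$, and \eqref{e:shrink} gives $T(\gamma)=\{x\}$.
\end{proof}

\section{The Denjoy-Wolff theorem for arbitrary planar domains}\label{S:DW}

We record two known results.

\begin{result}[Ca\l ka \cite{Ca}]\label{R:Calka}
An orbit of a nonexpansive self-map of a proper metric space is either bounded or eventually leaves every bounded set.
\end{result}

\begin{result}[{Lindel\"of; see \cite[\S\S5.63--5.64]{Ti}}]\label{R:Lin}
Let $g$ be bounded and holomorphic on a closed half-plane. If $g$ has a limit at each end of the boundary line, then the two limits are equal, and $g(\zeta)$ tends to this value as $\zeta\to\infty$ in the half-plane.
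\end{result}

\begin{proof}[Proof of Theorem~\ref{T:suff}]
Let $f$ be nonexpansive, with an orbit $z_n=f^n(o)$ that is not relatively compact. By Result~\ref{R:Calka}, $a_n:=K_\OM(o,z_n)\to\infty$. Following Karlsson \cite{Ka}, choose $n_k\to\infty$ such that $a_m\leq a_{n_k}$ for all $m\leq n_k$. After passing to a subsequence, $K_\OM(\cdot,z_{n_k})-a_{n_k}$ converges to a horofunction $\chi$. For every $m$,
\[
\chi(z_m)\leq\liminf_{k\to\infty}(a_{n_k-m}-a_{n_k})\leq0 .
\]
By Theorem~\ref{T:two}, the orbit lies in $H_\OM(\gamma_1,R)\cup H_\OM(\gamma_2,R)$ for some almost-geodesic rays $\gamma_1,\gamma_2$ and some $R$. So its cluster set lies in $T(\gamma_1)\cup T(\gamma_2)$, which has at most two points.

On the other hand, $K_\OM(z_n,z_{n+1})\leq a_1$. By Lemma~\ref{L:dist}, the spherical distance from $z_n$ to $z_{n+1}$ tends to $0$. Hence the cluster set is connected, and so it is a single point $x\in\bdy_\infty\OM$. By Lemma~\ref{L:dist} again, $f^n\to x$ locally uniformly.
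\end{proof}

The next proof follows the plan of Benini and Bracci \cite{BB}, who test the Denjoy-Wolff property on the two translations along a horocycle. We build substitutes for these translations from Lemma~\ref{L:inv}. The Claim below is an instance of the known relation between finite shift and the Herglotz measure \cite{CZ}.

\begin{proof}[Proof of Theorem~\ref{T:nec}]
Take $\pi$, $u$ and $M$ as in Lemma~\ref{L:inv}, and put $U:=u\circ\pi$. Since $U(iy)/(iy)\to1$, the Herglotz representation reads
\[
\im U(\zeta)=\im\zeta+\int_\R\frac{\im\zeta}{|\zeta-s|^2}\,d\mu(s)
\]
for a positive measure $\mu$. Taking $\zeta=iy$, $y\to\infty$, and using \eqref{e:inv}, we get $\mu(\R)\leq M$.

Define $f_\pm\in\Hol(\OM,\OM)$ by $f_\pm(z):=\pi(u(z)\pm1)$. Fix a sign and $Y\geq\max\{1,2M\}$. Put $\zeta_0=iY$ and $\zeta_{n+1}=U(\zeta_n)\pm1$. Then $\pi(\zeta_n)=f_\pm^n(\pi(\zeta_0))$. The sequence $\im\zeta_n$ is nondecreasing, so \eqref{e:inv} gives
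\begin{equation}\label{e:step}
\tfrac12\leq\pm\re(\zeta_{n+1}-\zeta_n)\leq\tfrac32 .
\end{equation}

\noindent{\bf Claim.} The sequence $\im\zeta_n$ is bounded.

\smallskip
\noindent{\itshape Proof of Claim.} By \eqref{e:step}, the sum $\sum_n(1+(\re\zeta_n-s)^2)^{-1}$ is bounded uniformly in $s\in\R$. Hence
\[
\sum_n\log\frac{\im\zeta_{n+1}}{\im\zeta_n}\leq\sum_n\int_\R\frac{d\mu(s)}{|\zeta_n-s|^2}\leq C\mu(\R)<\infty .
\]
\hfill$\blacktriangleleft$

\smallskip
Since $u(\pi(\zeta_n))\to\infty$, the orbit $(\pi(\zeta_n))$ is not relatively compact. By hypothesis, it converges to some $p_\pm\in\bdy_\infty\OM$. By the Claim and \eqref{e:step}, each point $\pm s+iY$ with $s\geq0$ is within bounded hyperbolic distance of some $\zeta_n$. Lemma~\ref{L:dist} gives $\pi(s+iY)\to p_\pm$ as $s\to\pm\infty$.

Suppose that the continuum $T(\gamma)$ has more than one point. Let $m$ be a M\"obius map sending two of its points to $0$ and $\infty$. The component of $\C_\infty\setminus T(\gamma)$ containing $\OM$ is simply connected. So there is a branch of $\sqrt m$ on $\OM$, and it omits a disc about some point $a$. The function $g:=1/(\sqrt m-a)$ is bounded on $\OM$, and $Q\circ g=\mathrm{id}$ for a rational function $Q$.

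At each end of the line $\im\zeta=Y$, the cluster set of $g\circ\pi$ is connected and lies in the finite set $Q^{-1}(p_\pm)$. So it is a point. By Result~\ref{R:Lin}, $g\circ\pi$, and hence $\pi$, has a limit as $\zeta\to\infty$ with $\im\zeta\geq Y$. By Lemma~\ref{L:cover}, $T(\gamma)$ is a singleton, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:class}]
Let $(*)$ be the statement that every tight ray has a one-point trace. A nondegenerate continuum in $\bdy_\infty\OM$ contains a nondegenerate subcontinuum avoiding $\infty$, so it meets $\bdy\OM\setminus S$. By Lemma~\ref{L:trace} and Condition~(C), every almost-geodesic ray whose trace is not a singleton is therefore tight. Thus $(*)\Rightarrow(3)$.

Theorems~\ref{T:suff} and~\ref{T:nec} give $(3)\Rightarrow(2)\Rightarrow(1)\Rightarrow(*)$. The implications $(3)\Rightarrow(4)\Rightarrow(5)$ are trivial. Finally, Lemma~\ref{L:straight} gives $(5)\Rightarrow(*)$ and $(6)\Leftrightarrow(*)$.
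\end{proof}

\section{Examples}\label{S:ex}

We use Carath\'eodory's kernel and continuity theorems and the basic theory of prime ends; see \cite[Chapters~1 and~2]{Po}. We call $h:\HH\to\C$ \emph{admissible} if it is bounded and univalent and extends continuously to $\HH\cup\R$.

\subsection{Holes accumulating at a prime end}
We need Solynin's inequality.

\begin{result}[{Solynin; see \cite[Theorem~1.1]{KR}}]\label{R:Sol}
If two domains $\OM_1,\OM_2$ intersect and their union is hyperbolic, then $\lambda_{\OM_1\cap\OM_2}\lambda_{\OM_1\cup\OM_2}\leq\lambda_{\OM_1}\lambda_{\OM_2}$ on $\OM_1\cap\OM_2$.
\end{result}

Let $(x_k)$ be real numbers at mutual distance at least $4$, and let $0<r_k\leq1$. Let $E_k\subset\HH\cap\overline{B(x_k,r_k)}$ be a closed disc or a point, and set $X:=\HH\setminus\bigcup_kE_k$.

\begin{lemma}\label{L:X}
The trace of any almost-geodesic ray $\gamma$ of $X$ is a single point $x$.
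\begin{itemize}
\item[(i)] If $x\neq\infty$ is not isolated in $\bdy X$, then $1-q_X(\gamma(t))=O(e^{-4t})$.
\item[(ii)] If $x=\infty$, then for large $t$,
\[
1-q_X(\gamma(t))\leq Ce^{-4t}\sum_kr_k^2\min\{1,e^{8t}/x_k^4\}.
\]
This case occurs for some geodesic ray.
\item[(iii)] Let $h$ be admissible. The trace of $h\circ\gamma$ in $h(X)$ is a singleton if and only if $x\neq\infty$ or $h$ has an H-limit at $\infty$.
\end{itemize}
\end{lemma}
\begin{proof}
If $T(\gamma)$ contains a finite point $x$, then $T(\gamma)=\{x\}$. This follows from connectedness if $x$ is isolated, and from Proposition~\ref{P:M} otherwise. That proposition also gives (i). In this case the horospheres shrink to $x$, so $h\circ\gamma$ has trace $\{h(x)\}$. It remains to treat $T(\gamma)=\{\infty\}$.

Let $P:=\HH\setminus\bigcup_kB(x_k,2)$ and write $y=\im z$. The Joukowski map shows that the density of $\HH\setminus\overline{B(x_k,r_k)}$ is
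\[
\lambda_\HH(z)\Bigl(1+\frac{4r_k^2y^2}{(|z-x_k|^2-r_k^2)^2}\Bigr)^{1/2}.
\]
Apply Result~\ref{R:Sol} repeatedly to the domain obtained from $\HH$ by removing the first $N$ half-discs, and let $N\to\infty$. A nonconstant limit of the Riemann maps of these domains takes values in $X$, by Hurwitz's theorem. Since $q_X\geq\lambda_\HH/\lambda_X$, we obtain, for $z\in P$,
\begin{equation}\label{e:dens}
1-q_X(z)\leq\log\frac{\lambda_X(z)}{\lambda_\HH(z)}\leq4\sum_k\frac{r_k^2y^2}{|z-x_k|^4}\leq C\min\{y,1/y\}.
\end{equation}
The set $P$ is hyperbolically convex in $\HH$. A geodesic of $\HH$ spends a uniformly bounded time in each band $2^m\leq y\leq2^{m+1}$, $m\in\Z$. Integrating \eqref{e:dens} therefore gives
\begin{equation}\label{e:add}
K_\HH\leq K_X\leq K_\HH+C\quad\text{on }P\times P.
\end{equation}

Suppose $T(\gamma)=\{\infty\}$. Then $\gamma(t)\to\infty$. As the discs $B(x_k,2)$ are disjoint, $\gamma(t_n)\in P$ for some $t_n\to\infty$. By \eqref{e:add}, $K_\HH(2i,\gamma(t_n))\geq t_n-C$. So $\gamma$ is an almost-geodesic ray of $\HH$ ending at $\infty$, and $K_\HH(\gamma(t),ie^{2t})$ is bounded. For large $t$ we thus have $\gamma(t)\in P$ and $|\gamma(t)-x_k|\geq c\max\{e^{2t},|x_k|\}$. Now \eqref{e:dens} gives the estimate in (ii).

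Moreover, $b_\gamma\geq-\frac12\log y-C$ on $X$, and $b_\gamma\leq-\frac12\log y+C$ on $P$. Hence $h\circ\gamma$ has a one-point trace exactly when $h(z)$ has a limit as $\im z\to\infty$. Lemma~\ref{L:cover}, applied to $h(\HH)$, gives (iii).

Finally, let $\eta_n$ be a unit-speed minimizing segment of $X$ from $2i$ to $ni$. By \eqref{e:add},
\[
\tfrac12\log\frac{n}{\im\eta_n(t)}\leq K_X(\eta_n(t),ni)\leq\tfrac12\log n+C-t .
\]
So a subsequential limit of $(\eta_n)$ is a geodesic ray $\eta$ with $\im\eta(t)\geq ce^{2t}$. Its trace is $\{\infty\}$.
\end{proof}

\begin{example}\label{E:comb}
Let $G$ be the square $(-1,1)^2$ with the segments $L:=\{0\}\times[-1,0]$ and $\{\pm1/j\}\times[-1,0]$, $j\geq2$, removed. Only one prime end of $G$ has a nondegenerate impression, namely $L$. Let $h:\HH\to G$ be a conformal map for which this prime end corresponds to $\infty$. Then $h$ is admissible, and it has an H-limit at $\infty$ by \cite[Theorem~3.1 and Proposition~4.1]{BB}.

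Choose $x_k$ at mutual distance at least $4$ so that the points $h(x_k)$ lie on the teeth and accumulate at every point of $L$. Choose $r_k\leq2^{-k}$ so small that $|h-h(x_k)|<1/k$ on $\HH\cap B(x_k,r_k)$. Put $E_k:=\overline{B(x_k+ir_k/2,r_k/8)}$ and $\OM:=h(X)$.

By Lemma~\ref{L:X}, every almost-geodesic ray of $\OM$ is tight and has a one-point trace. So $\OM$ satisfies Condition~(C) everywhere and has the metric Denjoy-Wolff property. On the other hand, the circles of radius $r_k/4$ concentric with $E_k$ are noncontractible in $X$ and have bounded $K_X$-length. Their images accumulate at every point of $L$. By Proposition~\ref{P:M}(ii), Condition~(M$\star$) fails at each point of $L$. Thus Result~\ref{R:RS} does not apply to $\OM$.
\end{example}

\subsection{Univalent maps that just fail to have an H-limit}
A univalent map with an angular limit but no H-limit is given in \cite{BB}, where the construction is attributed to Petersen. We refine that idea of rooms joined by narrow doors.

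\begin{lemma}\label{L:rooms}
Let $A\subset\HH$ be such that $A\cap\{\im z\leq Y\}$ is relatively compact in $\HH$ for every $Y$. There exists an admissible $h$ which has no H-limit at $\infty$, and such that $h(z)\to0$ as $z\to\infty$ in $A$.
\end{lemma}
\begin{proof}
For $j\geq0$, let $I_j:=(2^{-j},2^{1-j})$, let $c_j$ be its midpoint, and put $Q_j:=I_j\times(-2^{-j},2^{-j})$. For $j\geq1$, put
\[
V_j:=I_j\times(2^{-j},2),\qquad W_j:=I_j\times[2^{1-j},2),\qquad w_j:=c_j+i .
\]
Given parameters $s_j,t_j\in[0,2^{-j-2}]$, define the doors
\[
S_j:=\{2^{1-j}+iy:|y|<s_j\},\qquad D_j:=\{x+i2^{-j}:|x-c_j|<t_j\}.
\]
Thus $S_j$ joins $Q_{j-1}$ to $Q_j$, and $D_j$ joins $Q_j$ to $V_j$. Take the union of all the sets $Q_j,V_j,S_j,D_j$ and of their reflections in $\R$, and let $G$ be its component containing $c_0$. This is a bounded, symmetric, simply connected domain.

Let $g:G\to\HH$ be the conformal map with $g(c_0)=i$ that takes $G\cap(0,c_0]$ onto $i[1,\infty)$. Put $v:=\im g$; it is symmetric in $\R$. By the kernel theorem, $v(z)$ depends continuously on the parameters, in the product topology, as long as $z\in G$.

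We shall use the following consequence of the Poisson representation. Let $\mathcal R$ be an open rectangle, $w\in\mathcal R$, $J\subset\bdy\mathcal R$ relatively open, and $Z\subset\mathcal R\cup J$ compact. Then every positive harmonic function on $\mathcal R$ that vanishes continuously on $J$ is bounded on $Z$ by a fixed multiple of its value at $w$. In particular, there are constants $C_j$, independent of the parameters, such that
\begin{equation}\label{e:carl}
\sup_{W_j}v\leq C_jv(w_j)
\end{equation}
whenever $v$ vanishes on the top and the vertical sides of $V_j$.

Let $d_j$ be the hyperbolic distance from $c_j$ to $w_j$ in $Q_j\cup D_j\cup V_j$ when $t_j=2^{-j-2}$. Choose $L_j\geq d_j+j$ so large that
\begin{equation}\label{e:A}
A\cap\{\im z\leq3C_j\}\subset B_\HH(i,L_j).
\end{equation}

\noindent{\bf Claim.} There are positive parameters such that, for all $j\geq1$, we have $1\leq v(w_j)\leq3$, and $K_G(c_0,z)>L_j$ whenever $\re z\leq2^{1-j}$.

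\smallskip
\noindent{\itshape Proof of Claim.} We choose the pairs $(s_j,t_j)$ in turn, setting the later parameters equal to $0$ at each stage. Suppose that $1<v(w_l)<3$ for all $l<j$ when $s_j=0$. By continuity, this persists for all small $s_j>0$, uniformly in $t_j$. By Koebe's theorem, $\lambda_G(z)\geq\frac14(|z-2^{1-j}|+s_j)^{-1}$. So the distance condition for the index $j$ also holds for all small $s_j$, whatever the other parameters are. Fix such an $s_j$.

For $t_j=2^{-j-2}$ we have $v(c_j)=e^{2K_G(c_0,c_j)}>e^{2L_j}$. Hence $v(w_j)\geq e^{-2d_j}v(c_j)>2$.

Now let $t_j\to0$. At this stage $\bdy G$ is locally connected, and $v$ tends to $0$ at every boundary point except $2^{-j}$. By continuity, $v(c_j)$ stays bounded. By the fact above, $v$ stays bounded on the semicircle in $Q_j$ of radius $3\cdot2^{-j-3}$ about the midpoint of $D_j$. By the maximum principle, it stays bounded on the part of $G$ cut off by this semicircle, which includes $D_j\cup V_j$. So $v(w_j)$ is at most a constant times the harmonic measure of $D_j$ in $V_j$ at $w_j$, and this tends to $0$.

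We may therefore choose $t_j>0$ with $v(w_j)=2$. When all the parameters have been chosen, continuity gives $1\leq v(w_j)\leq3$ for every $j$.\hfill$\blacktriangleleft$

\smallskip
Let $h:=g^{-1}$ for these parameters, and put $G_j:=G\cap\{\re z>2^{-j}\}$. The doors $S_j$ form a null chain. So the crosscuts $g(S_j)$ shrink to a boundary point, which is $\infty$ since they meet $i[1,\infty)$. Each of them is symmetric about $i\R$ and has two distinct endpoints, so it is bounded. Hence the sets $g(G_j)$ are bounded Jordan domains, and every bounded subset of $\HH$ lies in one of them. Since $\bdy G_j$ is locally connected, $h$ is admissible. Since $g(G_j)$ is bounded, $v$ vanishes on the walls of $V_j$.

By \eqref{e:carl}, \eqref{e:A} and the Claim, $h(A)$ avoids every $W_j$ and its reflection. As $z\to\infty$ in $A$, the point $h(z)$ also leaves every $G_j$. Therefore $h(z)\to0$.

Finally, $g(w_j)\to\infty$, $\im g(w_j)\geq1$ and $w_j\to i$, whereas $h(iy)\to0$ as $y\to\infty$. So $h$ has no H-limit at $\infty$.
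\end{proof}

\subsection{Punctured domains}
For an infinite set $E$ that is closed and discrete in $\HH$, put
\[
\F(E):=\{F\in\Hol(\HH,\HH):\ F\neq\mathrm{id},\ \im F(z)\geq\im z\text{ on }\HH,\ F^{-1}(E)\subset E\}.
\]
A map in $\F(E)$ has no fixed point, by the minimum principle applied to $\im(F(z)-z)$.

\begin{lemma}\label{L:punct}
Let $h$ be admissible and $z_0\in\HH\setminus E$. If $h(F^n(z_0))$ converges for every $F\in\F(E)$, then $h(\HH\setminus E)$ has the Denjoy-Wolff property.
\end{lemma}
\begin{proof}
Let $f$ be a holomorphic self-map of $h(\HH\setminus E)$. The map $h^{-1}\circ f\circ h$ extends across $E$ to some $F\in\Hol(\HH,\HH)$ with $F^{-1}(E)\subset E$.

Suppose $F$ is the identity or an elliptic automorphism. Then the backward orbits of points of $E$ are relatively compact, hence finite. So $F$ has finite order, and all orbits of $f$ are finite.

Otherwise, $F^n$ converges to a point of $\HH\cup\R\cup\{\infty\}$ by the classical Denjoy-Wolff theorem. If this point is $\infty$, then $F\in\F(E)$ by Wolff's lemma. In every case, the orbit $h(F^n(z_0))$ converges. If its limit lies in the domain, all orbits are relatively compact. If not, Lemma~\ref{L:dist} gives locally uniform convergence to a boundary point.
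\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sharp}]
Choose $x_1\geq4$ and $x_{k+1}\geq2x_k$ such that $\omega(\frac12\log x_k)\geq k$. Put $E:=\{\pm x_k+i:k\geq1\}$ and $X:=\HH\setminus E$. Then
\[
\sum_k\min\{1,e^{8t}/x_k^4\}\leq\#\{k:x_k\leq e^{2t}\}+2\leq3\omega(t).
\]
We apply Lemma~\ref{L:X} with centres $\pm x_k$ and radii $1$. It shows that $\OM:=h(X)$ satisfies (i) and (ii) for every admissible $h$ that has no H-limit at $\infty$. It remains to choose such an $h$ so that $\OM$ has the Denjoy-Wolff property.

\smallskip
\noindent{\bf Claim.} $\im F^n(i)\to\infty$ for every $F\in\F(E)$.

\smallskip
\noindent{\itshape Proof of Claim.} Put $z_n:=F^n(i)$. Since $F$ has no fixed point and $\im z_n\geq1$, we have $z_n\to\infty$. Suppose that the nondecreasing sequence $\im z_n$ is bounded. The hyperbolic steps of the orbit are bounded, so $|z_{n+1}-z_n|$ is bounded too. By symmetry, we may assume that $\re z_n\to+\infty$. Choose $n_k\to\infty$ with $z_{n_k}-x_k$ in a fixed compact subset of $\HH$.

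The functions $p_k(z):=F(z+x_k)-(z+x_k)$ have nonnegative imaginary part. Their values at $z_{n_k}-x_k$ are $z_{n_k+1}-z_{n_k}$. These are bounded, with imaginary parts tending to $0$. So a subsequence of $(p_k)$ converges locally uniformly to a real constant $\beta$.

By Hurwitz's theorem, along this subsequence $F$ takes the value $x_k+i$ at a point $x_k+i-\beta+o(1)$. That point belongs to $E$. The distance from $x_k+i$ to the rest of $E$ tends to $\infty$, so for large $k$ the point is $x_k+i$ itself. Thus $F$ has a fixed point, a contradiction.\hfill$\blacktriangleleft$

\smallskip
The family $\F(E)$ is the union of the families
\[
\F_m:=\{F\in\F(E):1/m\leq K_\HH(i,F(i))\leq m\},\qquad m=1,2,\dots,
\]
and each of these is compact by the theorems of Montel and Hurwitz. Given $Y$, the open sets $\{F:\im F^n(i)>Y\}$ increase with $n$ and cover $\F_m$. So there is $N(m,Y)$ such that $\im F^n(i)>Y$ for all $F\in\F_m$ and $n\geq N(m,Y)$. Put
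\[
A:=\bigcup_{m\geq1}\{F^n(i):F\in\F_m,\ n\geq0,\ \im F^n(i)\geq m\}.
\]
Every point of $A\cap\{\im z\leq Y\}$ is within distance $\max_{m\leq Y}mN(m,Y)$ of $i$. Let $h$ be given by Lemma~\ref{L:rooms} for this set $A$.

For each $F\in\F(E)$, the orbit $F^n(i)$ tends to $\infty$ and eventually lies in $A$. Hence $h(F^n(i))\to0$, and Lemma~\ref{L:punct} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:point}]
From $(0,1)\times(0,3)$, remove the segments $\{1/j\}\times(0,2]$ for even $j\geq2$ and $\{1/j\}\times[1,3)$ for odd $j\geq3$. The resulting simply connected domain $G$ has only one prime end with a nondegenerate impression, namely the left side. Let $h:\HH\to G$ be a conformal map for which this prime end corresponds to $\infty$. Then $h$ is admissible. The curve $h(iy)$ passes alternately above and below the slits, so it has no limit as $y\to\infty$. Put
\[
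E:=\{2^ni:n\in\Z\},\qquad\OM:=h(\HH\setminus E),\qquad p:=h(3i).
\]

The map $z\mapsto2z$ induces an automorphism of $\OM$. The orbit of $p$ is $h(3\cdot2^ni)$, which leaves every compact subset of $G$. If it converged, so would $h(iy)$, by Lemma~\ref{L:dist} applied to $G$. Hence $\OM$ does not have the Denjoy-Wolff property.

Let $E':=E\cup\{3i\}$. By Lemma~\ref{L:punct}, it suffices to show that $\F(E')$ is empty. Suppose $F\in\F(E')$. By the Julia--Wolff--Carath\'eodory theorem, $2^{-n}F(2^nz)\to\alpha z$ locally uniformly for some $\alpha\in[1,\infty)$. By Hurwitz's theorem, there are $z_n\to i/\alpha$ with $F(2^nz_n)=2^ni$.

Then $2^nz_n\in E'$, so $z_n\in E$ for large $n$. Thus $\alpha$ is a power of $2$ and $z_n=i/\alpha$ for large $n$. The self-map $F/\alpha$ of $\HH$ now has two fixed points, so $F(z)=\alpha z$. Here $\alpha\neq1$, since $F\neq\mathrm{id}$. But then $3i/\alpha$ lies in $F^{-1}(E')$ and not in $E'$, a contradiction.
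\end{proof}

\end{document}
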